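\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\AP}{\textup{(AP)}}
\newcommand{\Rat}{\textup{(Rat)}}
\newcommand{\Alg}{\textup{(Alg)}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
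\DeclareMathOperator*{\lcm}{lcm}

\title[Polynomials whose values are norms]{Polynomials whose values are norms: the exact range of the Davenport--Lewis--Schinzel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davenport, Lewis and Schinzel proved that a polynomial whose values on every arithmetic progression include a norm from a cyclic number field $K$ is itself a norm from $K(t)$. We determine all extensions of number fields, Galois or not, for which this is true. We also determine all polynomials whose values at all algebraic points are norms, by means of a group-theoretic formula for the exponent of $k^*/N_{K/k}K^*$. The answers are made explicit for Galois extensions and for extensions with alternating or symmetric Galois group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the problem of recognising a norm from its values. Let $K/k$ be an extension of number fields of degree $n$ and let $f\in k[t]$ be non-zero. We say that $f$ \emph{is a norm} if $f\in N_{K(t)/k(t)}K(t)^*$. A norm has the following three properties, listed in order of increasing strength.
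\begin{itemize}[leftmargin=4em]
\item[\AP] Every arithmetic progression $a+b\cO_k$, with $a,b\in\cO_k$ and $b\neq0$, contains an element $x$ such that $f(x)\in N_{K/k}K$.
\item[\Rat] For every $x\in k$ we have $f(x)\in N_{K/k}K$.
\item[\Alg] For every finite extension $F/k$ and every $x\in F$, the value $f(x)$ is a norm from $K\otimes_kF$.
\end{itemize}
Conversely, for $k=\Q$ it is classical that \AP{} forces $f$ to be a norm when:
\begin{enumerate}[label=(\Roman*)]
\item $K/\Q$ is cyclic (Davenport, Lewis and Schinzel \cite{DLS});
\item $K/\Q$ is Galois and every root of $f$ has multiplicity prime to $n$ \cite{DLS};
\item $K$ belongs to certain classes of non-Galois fields, again under a restriction on the multiplicities (Schinzel \cite{Sch}).
\end{enumerate}
Some hypothesis is needed. For instance, every rational square is a norm from $\Q(\zeta_8)$, whereas $t^2$ is not a norm from $\Q(\zeta_8)(t)$. This raises the problem of finding all $K/k$ for which the theorem of Davenport, Lewis and Schinzel holds with no restriction on $f$. We know of no previous solution, even for Galois extensions, and we give one here.

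Geometrically, $f$ is a norm when the variety $N_{K/k}(z)=f(t)$ has a rational section over the $t$-line. Property \Alg{} says that its projection to the $t$-line is \emph{arithmetically surjective} in the sense of Graber, Harris, Mazur and Starr \cite{GHMS}, who showed that a family of curves of genus zero with this property has a section. Surjectivity on local points and on local zero-cycles is well understood \cite{LSS,Gv}. The additional difficulty for norm equations is that the fibres need not satisfy the Hasse principle. In other words, the \emph{Hasse norm principle} (HNP), which asserts that an everywhere local norm is a global norm, may fail.

\medskip
\noindent\textbf{Set-up.} We fix a finite Galois extension $L/k$ containing $K$ and put $G=\Gal(L/k)$, $H=\Gal(L/K)$ and $\Omega=G/H$. For a finite extension $F/k$ we write $G_F=\Gal(LF/F)\le G$. For a monic irreducible $P\in k[t]$ with a root $\theta$ we write $G_P=G_{k(\theta)}$; this group is well defined up to conjugacy. For a finite group $V$ acting on $\Omega$, let
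\[
d(V)=\gcd\{|V\omega| : \omega\in\Omega\},\qquad e(V)=\lcm_{g\in V}\,d(\langle g\rangle).
\]
Then $e(V)$ divides $d(V)$.

\begin{theorem}\label{thm:AP}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every polynomial satisfying \AP{} is a norm;
\item $e(U)=d(U)$ for every subgroup $U\le G$.
\end{enumerate}
If the HNP holds for $K/k$, they are also equivalent to:
\begin{enumerate}[label=(\roman*),resume]
\item every polynomial satisfying \Rat{} is a norm.
\end{enumerate}
\end{theorem}

That (ii) implies (i) follows by the method of \cite{DLS}. For the converse we have to produce global norms among the values of a polynomial of large degree without knowing how the obstruction to the HNP is distributed along those values. A pigeonhole argument achieves this unconditionally.

Property \Alg{} is governed by a finer invariant. A \emph{focal character} of $V$ is a conjugation-invariant function
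\[
\chi\colon \bigcup_{\omega\in\Omega}V_\omega\to\Q/\Z
\]
whose restriction to each stabiliser $V_\omega$ is a homomorphism. We say that $\chi$ \emph{extends to} a subgroup $D\le V$ if some homomorphism $D\to\Q/\Z$ agrees with $\chi$ wherever both are defined. If $e(V)\mid m$, then every primary component $(g^m)_p$ of every $m$th power in $V$ has a fixed point, and we define the \emph{fractional transfer} of $\chi$ by
\begin{equation}\label{eq:transfer}
\chi^{[m]}\colon V\to\Q/\Z,\qquad \chi^{[m]}(g)=\sum_p\chi\bigl((g^m)_p\bigr).
\end{equation}
Unlike the usual transfer, it need not be a homomorphism. This failure determines which powers are norms.

\begin{theorem}\label{thm:exponent}
Let $F/k$ be finite, let $V$ be a Schur covering group of $G_F$ and let $m\geq1$. Every element of $F^{*m}$ is a norm from $K\otimes_kF$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $e(G_F)\mid m$, and
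\item $\chi^{[m]}$ is a homomorphism for every focal character $\chi$ of $V$ which extends to the preimage in $V$ of each decomposition group of $LF/F$.
\end{enumerate}
\end{theorem}

For $F=k$ this computes the exponent of $k^*/N_{K/k}K^*$. That exponent was studied for Galois extensions by Opolka \cite{Op}, and the biquadratic case is \cite[Exercise 5]{CF}.

For $U\le G$, let $\nu(U)$ be the least positive multiple $m$ of $e(U)$ such that
\begin{equation}\label{eq:nu}
\parbox{0.8\textwidth}{$\chi^{[m]}$ is a homomorphism for every subgroup $U'\le U$ and every focal character $\chi$ of a Schur covering group of $U'$.}
\end{equation}
We shall see that the choice of covering groups is irrelevant and that $e(U)\mid\nu(U)\mid d(U)$.

\begin{theorem}\label{thm:Alg}
Write $f=c\prod_PP^{m_P}$ with $c\in k^*$ and distinct monic irreducible $P\in k[t]$. Then $f$ satisfies \Alg{} if and only if $c\in N_{K/k}K^*$ and $\nu(G_P)\mid m_P$ for all $P$. Consequently, every polynomial satisfying \Alg{} is a norm if and only if $\nu(U)=d(U)$ for every $U\le G$.
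\end{theorem}

For Galois extensions both criteria reduce to conditions on Sylow subgroups. We count $C_2\times C_2$ as a dihedral group.

\begin{theorem}\label{thm:Galois}
Suppose that $K/k$ is Galois with group $G$.
\begin{enumerate}[label=(\roman*)]
\item Every polynomial satisfying \AP{} is a norm if and only if all Sylow subgroups of $G$ are cyclic.
\item Every polynomial satisfying \Alg{} is a norm if and only if the Sylow subgroups of $G$ of odd order are cyclic and the Sylow $2$-subgroups are cyclic or dihedral.
\end{enumerate}
\end{theorem}

The groups in (ii) also occur in Endo and Miyata's work on integral representations \cite{EM}. Our last theorem finds the degrees in which no hypothesis on $K/k$ is required.

\begin{theorem}\label{thm:degrees}
Fix a number field $k$ and an integer $n\geq2$.
\begin{enumerate}[label=(\roman*)]
\item Property \AP{} characterises norms for all extensions $K/k$ of degree $n$ if and only if $n$ is prime.
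\item Property \Alg{} characterises norms for all extensions $K/k$ of degree $n$ if and only if either $n=4$, or $n$ is squarefree and $n<p^3+p^2+p$ for every prime $p\mid n$.
\end{enumerate}
In each part, if $n$ is not of the stated form, then the characterisation fails for every $K/k$ of degree $n$ whose normal closure has Galois group $A_n$ or $S_n$.
\end{theorem}

The composite degrees in (ii) begin $4,6,10,15,21,33,35,55,65,77$.

\begin{remark}\label{rem:open}
Since \Rat{} lies between \AP{} and \Alg, these theorems also decide whether \Rat{} characterises norms, with one exception. We do not decide it when the HNP fails for $K/k$, we have $\nu(U)=d(U)$ for all $U$, and $e(U)\ne d(U)$ for some $U$. Among Galois extensions, the undecided ones are those which fail the HNP and whose group has dihedral Sylow $2$-subgroups and cyclic Sylow subgroups of odd order.
\end{remark}

\subsection{Structure of the paper}
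Section~\ref{sec:prelim} collects facts about local and global norms. Theorem~\ref{thm:AP} is proved in Section~\ref{sec:AP}. Section~\ref{sec:focal} develops the group theory of focal characters, which is combined with class field theory in Section~\ref{sec:powers} to prove Theorems~\ref{thm:exponent} and~\ref{thm:Alg}. Theorems~\ref{thm:Galois} and~\ref{thm:degrees} are deduced in Section~\ref{sec:app}, and Section~\ref{sec:ex} contains examples.

\subsection{Notation}
For a field $F\supset k$ we put $K_F=K\otimes_kF$ and $\cN(F)=N_{K_F/F}K_F^*$. If $F$ is a number field, the \emph{knot group} of $K_F/F$ is the group of everywhere local norms in $F^*$ modulo $\cN(F)$. It is finite, being the Tate--Shafarevich group of a torus \cite[\S6.3]{PR}.

All characters are continuous, have finite order and take values in $\Q/\Z$. We write $J$ for the lattice defined by
\begin{equation}\label{eq:J}
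0\to\Z\to\Z[\Omega]\to J\to0,\qquad 1\mapsto\sum_{\omega\in\Omega}\omega,
\end{equation}
and $\Sha^2_{\mathrm{cyc}}(V,J)$ for the group of classes in $\HH^2(V,J)$ that vanish on every cyclic subgroup of $V$.

\section{Preliminaries on norms}\label{sec:prelim}

For $F/k$ finite, the factors of $K_F$ correspond to the orbits of $G_F$ on $\Omega$, and their degrees are the sizes of the orbits. Together with transitivity of the norm, this gives
\begin{equation}\label{eq:basic}
F^{*d(G_F)}\subset\cN(F),\qquad N_{F'/F}\,\cN(F')\subset\cN(F)\quad\text{for $F'/F$ finite}.
\end{equation}
The second inclusion holds for every field $F\supset k$.

\begin{lemma}\label{lem:poly}
The polynomial $f=c\prod_PP^{m_P}$ is a norm if and only if $c\in\cN(k)$ and $d(G_P)\mid m_P$ for all $P$.
\end{lemma}

\begin{proof}
The group $K(t)^*$ is generated by $K^*$ and the monic irreducible polynomials $Q\in K[t]$. Those dividing a given $P$ correspond to the factors of $K[t]/(P)=K_{k(\theta)}$, hence to the orbits of $G_P$ on $\Omega$. If $Q$ corresponds to an orbit of size $s$, then its norm is $P^s$.
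\end{proof}

If $K/k$ is Galois then all these orbits have the same size, so a polynomial which is a norm is the norm of a polynomial. This is the form of the conclusion in \cite{DLS}.

The next lemma is close to the criteria of Lochter \cite{Loc} and Stern \cite{St} for comparing norm groups.

\begin{lemma}\label{lem:local}
Let $F/k$ be finite. If $e(G_F)\mid m$, then $F_v^{*m}\subset\cN(F_v)$ for every place $v$ of $F$. Conversely, if $F^{*m}\subset\cN(F)$, then $e(G_F)\mid m$.
\end{lemma}

\begin{proof}
Let $D\le G_F$ be a decomposition group at $v$. By local class field theory, $F_v^*/\cN(F_v)\cong D/D_0$, where $D_0$ is generated by $[D,D]$ and the stabilisers $D_\omega$. If $g\in D$ has a cycle of length $s$ on $\Omega$, then $g^s\in D_0$. Hence $g^{d(\langle g\rangle)}\in D_0$, and $e(G_F)$ kills $D/D_0$.

For the converse, let $g\in G_F$. By the Chebotarev density theorem, $g$ is a Frobenius element at some place $v$ unramified in $LF$. The valuation at $v$ of any element of $\cN(F)$ is divisible by $d(\langle g\rangle)$. Apply this to the $m$th power of a uniformiser.
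\end{proof}

We need two standard results for a number field $F$ with absolute Galois group $\Gamma$. The first is Tate's theorem \cite[\S6]{Se}:
\begin{equation}\label{eq:Tate}
\HH^3(\Gamma,\Z)=\HH^2(\Gamma,\Q/\Z)=0.
\end{equation}
The second is global duality for tori \cite[Corollary I.4.7]{Mi}. Let $\overline C$ be the direct limit of the id\`ele class groups of the finite extensions of $F$. Then, functorially in the $\Gamma$-lattice $M$, the group $\HH^2(\Gamma,M)$ is the group of characters of $\Hom_\Gamma(M,\overline C)$.

\begin{proposition}\label{prop:test}
Let $F/k$ be finite, and let $Y$ be the group of characters of the id\`ele class group $C$ of $K_F$ which vanish on all id\`eles of norm one. Suppose that $c\in F^*$ is the norm of an id\`ele $z$ of $K_F$. Then $c\in\cN(F)$ if and only if $\chi(z)=0$ for all $\chi\in Y$.
\end{proposition}

\begin{proof}
Let $C^1\subset C$ be the kernel of the norm to the id\`ele class group of $F$, and let $B\subset C^1$ be the image of the id\`eles of norm one. The class of $z$ lies in $C^1$, and it lies in $B$ if and only if $c\in\cN(F)$. By the snake lemma $C^1/B$ is the knot group, so it is finite. As $B$ is $\sigma$-compact and $C^1$ is locally compact, Baire's theorem shows that $B$ is open. Thus $B$ is an intersection of kernels of characters of $C^1$.

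It remains to see that every character of $C^1$ extends to $C$. We have $C=\Hom_\Gamma(\Z[\Omega],\overline C)$ and $C^1=\Hom_\Gamma(J,\overline C)$. Restriction of characters is therefore the map $\HH^2(\Gamma,\Z[\Omega])\to\HH^2(\Gamma,J)$, which is surjective by \eqref{eq:J} and \eqref{eq:Tate}.
\end{proof}

\section{Norms in every arithmetic progression}\label{sec:AP}

We begin with the argument of Davenport, Lewis and Schinzel, in the generality that we need.

\begin{lemma}\label{lem:DLS}
If $f=c\prod_PP^{m_P}$ satisfies \AP, then $e(G_P)\mid m_P$ for all $P$.
\end{lemma}

\begin{proof}
Fix a factor $P$ with root $\theta$, put $E=k(\theta)$ and let $g\in G_E$. By the Chebotarev density theorem, infinitely many finite places $w$ of $E$ are unramified in $LE$, have $g$ as a Frobenius element, and satisfy $E_w=k_v$ for the place $v$ below $w$. Choose one such that $c$ is a unit at $v$, and such that the distinct monic irreducible factors of $f$ are integral at $v$ and have separable product modulo $v$.

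Choose $a\in\cO_k$ with $w(a-\theta)=1$ and a non-zero $b\in\cO_k$ with $v(b)\geq2$. Then $v(f(x))=m_P$ for all $x\in a+b\cO_k$, and one of these values is a norm. The algebra $K\otimes_kk_v=K_E\otimes_EE_w$ is a product of unramified extensions of $k_v$ whose degrees are the cycle lengths of $g$. Hence $d(\langle g\rangle)\mid m_P$.
\end{proof}

\begin{lemma}\label{lem:pigeon}
If $\cO_k=S_1\cup\dots\cup S_r$, then there are an index $i$ and an arithmetic progression all of whose subprogressions meet $S_i$.
\end{lemma}

\begin{proof}
Otherwise we could choose progressions $A_1\supset A_2\supset\dots\supset A_r$ successively so that $A_i\cap S_i=\emptyset$. No element of $A_r$ would lie in any $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
Assume (ii), and let $f=c\prod_PP^{m_P}$ satisfy \AP. By Lemmas~\ref{lem:DLS} and~\ref{lem:poly}, $f/c$ is the norm of some $\varphi\in K(t)^*$. Apply \AP{} to a progression that avoids the zeros of $f$ and the zeros and poles of $\varphi$. This gives $c\in\cN(k)$, so $f$ is a norm. Thus (ii) implies (i), and (i) clearly implies (iii).

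Now suppose that $e:=e(U)\neq d(U)$ for some $U\le G$. Then $n\geq2$ and $d(U)\nmid e$. Write $E=L^U=k(\theta)$ and let $P$ be the minimal polynomial of $\theta$, so that $G_P=U$. If $x\in k$ and $P(x)\neq0$, then
\[
P(x)^e=N_{E/k}\bigl((x-\theta)^e\bigr)
\]
is everywhere locally a norm from $K$, by Lemma~\ref{lem:local} and \eqref{eq:basic}. If the HNP holds for $K/k$, it follows that $P^e$ satisfies \Rat. It is not a norm, by Lemma~\ref{lem:poly}, so (iii) fails.

In general, let $h$ be the order of the knot group of $K/k$. For $0\le i<j\le h$ put
\[
f_{ij}(t)=P(t+i)^e\,P(t+j)^{(n-1)e},\qquad S_{ij}=\{x\in\cO_k: f_{ij}(x)\in N_{K/k}K\}.
\]
We claim that the sets $S_{ij}$ cover $\cO_k$. Let $x\in\cO_k$. If one of $P(x),\dots,P(x+h)$ is zero, then so is some $f_{ij}(x)$. Otherwise two of the $h+1$ elements $P(x+i)^e$ have the same class in the knot group, say those with indices $i<j$. Then $f_{ij}(x)$ is congruent modulo $\cN(k)$ to the $n$th power $P(x+j)^{ne}$, so $x\in S_{ij}$. This proves the claim.

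By Lemma~\ref{lem:pigeon}, there are $i<j$ and a progression $a+b\cO_k$ all of whose subprogressions meet $S_{ij}$. Hence $f(t)=f_{ij}(a+bt)$ satisfies \AP. The irreducible polynomials $P(t+i)$ and $P(t+j)$ are distinct, so $f$ has an irreducible factor of multiplicity exactly $e$ with a root generating $E$. By Lemma~\ref{lem:poly}, $f$ is not a norm, and (i) fails.
\end{proof}

\section{Focal characters and fractional transfers}\label{sec:focal}

Let $V$ be a finite group acting on $\Omega$, and let $X(V)$ be its group of focal characters. If $V$ is transitive, then $X(V)$ is the group of characters of a stabiliser which vanish on its focal subgroup in $V$. The description of the obstruction to the HNP by focal subgroups of covering groups is due to Drakokhrust and Platonov \cite{DP} and Drakokhrust \cite{Dr}, and was developed by Macedo and Newton \cite{MN}. Proposition~\ref{prop:sequence} below is the dual form of that description. We include a proof because we need it for intransitive actions.

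First note that \eqref{eq:transfer} makes sense. Indeed, if $d(\langle g\rangle)\mid m$ and $p$ is prime, then $g$ has a cycle of some length $s$ with $v_p(s)\le v_p(m)$, and $(g^m)_p$ fixes every point of this cycle.

\begin{lemma}\label{lem:extend}
Let $\chi\in X(V)$.
\begin{enumerate}[label=(\roman*)]
\item The function $\chi$ extends to every cyclic subgroup of $V$.
\item If $\eta$ is an extension of $\chi$ to $D\le V$ and $e(V)\mid m$, then $\chi^{[m]}=m\eta$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\le V$ be cyclic. The subgroups of a Sylow subgroup of $C$ form a chain, so those of its elements which have a fixed point form a subgroup of a single stabiliser. Extend $\chi$ from this subgroup to a character of the Sylow subgroup, and let $\eta$ be the sum of these characters over all primes. If $g\in C$ fixes $\omega$, then so do its primary components, whence $\chi(g)=\sum_p\chi(g_p)=\eta(g)$. This proves (i). Part (ii) is immediate from \eqref{eq:transfer}.
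\end{proof}

By Shapiro's lemma, $\HH^2(V,\Z[\Omega])=\HH^1(V,(\Q/\Z)[\Omega])$ is the group of families $(\chi_\omega)_{\omega\in\Omega}$, where $\chi_\omega$ is a character of $V_\omega$ and
\begin{equation}\label{eq:family}
\chi_{x\omega}(xgx^{-1})=\chi_\omega(g)\qquad(x\in V,\ g\in V_\omega).
\end{equation}
Explicitly, $\chi_\omega(g)$ is the coefficient of $\omega$ in the value of a cocycle at $g$. This description is therefore compatible with restriction and inflation. It identifies $X(V)$ with the group of families for which $\chi_\omega(g)$ does not depend on the fixed point $\omega$ of $g$. Let $\delta$ denote the map $\HH^2(V,\Z[\Omega])\to\HH^2(V,J)$.

\begin{proposition}\label{prop:sequence}
There is an exact sequence
\[
\Hom(V,\Q/\Z)\to X(V)\xrightarrow{\ \delta\ }\Sha^2_{\mathrm{cyc}}(V,J)\to\HH^2(V,\Q/\Z).
\]
A focal character $\chi$ extends to $D\le V$ if and only if $\delta\chi$ restricts to zero on $D$.
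\end{proposition}

\begin{proof}
Apply the long exact sequence of \eqref{eq:J} to $D$. It shows that $\delta((\chi_\omega))$ vanishes on $D$ if and only if a single character of $D$ agrees with $\chi_\omega$ on $D_\omega$ for all $\omega$. This is the second assertion. If the condition holds for all cyclic $D$, then the family lies in $X(V)$, and the converse is Lemma~\ref{lem:extend}(i). So $X(V)$ is the full preimage of $\Sha^2_{\mathrm{cyc}}(V,J)$, and the first assertion follows from the long exact sequence for $V$.
\end{proof}

\begin{lemma}\label{lem:inflation}
Let $V\to U$ be a surjection of finite groups, where $V$ acts on $\Omega$ through $U$. Then inflation $\HH^2(U,J)\to\HH^2(V,J)$ is injective and identifies $\Sha^2_{\mathrm{cyc}}(U,J)$ with $\Sha^2_{\mathrm{cyc}}(V,J)$.
\end{lemma}

\begin{proof}
The kernel $Z$ acts trivially on the lattice $J$, so $\HH^1(Z,J)=0$ and
\[
0\to\HH^2(U,J)\to\HH^2(V,J)\to\HH^2(Z,J)=\Hom(Z,J\otimes\Q/\Z)
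\]
is exact. A class which vanishes on all cyclic subgroups of $V$ has zero image in the last group, so it comes from $U$. Injectivity of inflation from the image of each cyclic subgroup of $V$ shows that it comes from $\Sha^2_{\mathrm{cyc}}(U,J)$. The other inclusion is clear.
\end{proof}

\begin{definition}
A \emph{full cover} of $U\le G$ is a surjection of finite groups $V\to U$ such that inflation $\HH^2(U,\Q/\Z)\to\HH^2(V,\Q/\Z)$ is zero.
\end{definition}

Every Schur covering group is a full cover, and so is every finite group surjecting onto a full cover. By Proposition~\ref{prop:sequence} and Lemma~\ref{lem:inflation}, a full cover $V$ gives a surjection
\[
\delta\colon X(V)\twoheadrightarrow\Sha^2_{\mathrm{cyc}}(U,J)
\]
whose kernel consists of the restrictions of characters of $V$.

\begin{proposition}\label{prop:Sm}
Let $U\le G$ and let $e(U)\mid m$. There is a subgroup $S_m(U)\subset\Sha^2_{\mathrm{cyc}}(U,J)$ such that, for every full cover $V$ of $U$ and every $\chi\in X(V)$,
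\[
\chi^{[m]}\text{ is a homomorphism}\iff\delta\chi\in S_m(U).
\]
\end{proposition}

\begin{proof}
The map $\chi\mapsto\chi^{[m]}$ is additive. By Lemma~\ref{lem:extend}(ii), it sends the kernel of $\delta$ to homomorphisms. So each full cover $V$ defines a subgroup $S_m^V$ with the required property for $V$. Let $V'\to V$ be a surjection. Pulling $\chi$ back to $V'$ leaves $\delta\chi$ unchanged and replaces $\chi^{[m]}$ by its pull-back, so $S_m^{V'}=S_m^V$. Finally, any two full covers are quotients of their fibre product over $U$.
\end{proof}

In particular, condition \eqref{eq:nu} says that $S_m(U')=\Sha^2_{\mathrm{cyc}}(U',J)$ for all $U'\le U$, and it does not depend on the choice of Schur covering groups.

\section{Powers that are norms}\label{sec:powers}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Put $U=G_F$. By Lemma~\ref{lem:local} we may assume that $e(U)\mid m$. Let $\Sha_F$ be the group of classes in $\HH^2(U,J)$ which vanish on every decomposition group of $LF/F$. By the Chebotarev density theorem it lies in $\Sha^2_{\mathrm{cyc}}(U,J)$. By Proposition~\ref{prop:sequence} and Lemma~\ref{lem:inflation}, the focal characters in condition (ii) are those with $\delta\chi\in\Sha_F$. In view of Proposition~\ref{prop:Sm}, we must prove that
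\begin{equation}\label{eq:criterion}
F^{*m}\subset\cN(F)\iff\Sha_F\subset S_m(U).
\end{equation}

Let $\Gamma$ be the absolute Galois group of $F$, and let $\Gamma_v$ be a decomposition group at $v$. By class field theory, an id\`ele class character $\chi$ of $K_F$ is the same as a family of characters $\chi_\omega$ of the stabilisers $\Gamma_\omega$ satisfying \eqref{eq:family}. It belongs to the group $Y$ of Proposition~\ref{prop:test} if and only if, for every $v$, its restriction to $K_{F_v}^*$ factors through the norm. Since $\cN(F_v)$ is open and of finite index in $F_v^*$, this means that the restriction equals $\eta_v\circ N_{K_{F_v}/F_v}$ for some character $\eta_v$ of $F_v^*$. Regarding $\eta_v$ as a character of $\Gamma_v$, the condition reads
\begin{equation}\label{eq:eta}
\chi_\omega=\eta_v\quad\text{on }\Gamma_v\cap\Gamma_\omega,\quad\text{for all }\omega\in\Omega.
\end{equation}
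Every family $(\chi_\omega)$ comes from a finite quotient $W$ of $\Gamma$ lying over $U$, and by \eqref{eq:Tate} we may enlarge $W$ so that it is a full cover. Any $\eta_v$ satisfying \eqref{eq:eta} then factors through the image of $\Gamma_v$ in $W$. Up to conjugacy, these images contain all cyclic subgroups of $W$. Proposition~\ref{prop:sequence} and Lemma~\ref{lem:inflation} now show that $Y$ consists exactly of the focal characters $\chi$ of such quotients $W$ with $\delta\chi\in\Sha_F$. In particular, $\delta(Y)=\Sha_F$.

Fix $\chi\in Y$. For almost all $v$, the character $\chi$ is unramified above $v$ and every unit of $F_v$ is the norm of a unit, so $\eta_v$ is unramified. Hence
\[
\psi_\chi(y)=\sum_vm\,\eta_v(y_v)
\]
is a continuous homomorphism on the id\`eles $y$ of $F$. By Lemma~\ref{lem:local}, $y^m$ is the norm of an id\`ele $z$ of $K_F$, and then $\psi_\chi(y)=\chi(z)$. So $\psi_\chi$ has finite order, and Proposition~\ref{prop:test} gives
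\[
F^{*m}\subset\cN(F)\iff\psi_\chi(F^*)=0\text{ for all }\chi\in Y.
\]

By global class field theory, $\psi_\chi(F^*)=0$ if and only if some character $\psi$ of $\Gamma$ restricts to $m\eta_v$ on every $\Gamma_v$. On the other hand, Lemma~\ref{lem:extend}(ii) and \eqref{eq:eta} show that $\chi^{[m]}$ restricts to $m\eta_v$ on every $\Gamma_v$. By the Chebotarev density theorem, two locally constant class functions on $\Gamma$ which agree on every $\Gamma_v$ are equal. Thus $\psi$ exists if and only if $\chi^{[m]}$ is a homomorphism, that is, if and only if $\delta\chi\in S_m(U)$. This proves \eqref{eq:criterion}.
\end{proof}

The next lemma is a standard way of removing ramification by a change of base field.

\begin{lemma}\label{lem:basechange}
Let $E/k$ be finite and let $U\le G_E$. There is a finite extension $F/E$ such that $G_F=U$ and all decomposition groups of $LF/F$ are cyclic.
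\end{lemma}

\begin{proof}
Put $M=LE$ and $E'=M^U$. By weak approximation and Krasner's lemma, there is an extension $F/E'$ of degree $|U|$ with two properties. First, $F\otimes_{E'}E'_v\cong M\otimes_{E'}E'_v$ for every finite place $v$ ramified in $M$. Secondly, $F/E'$ is totally ramified at some finite place which is unramified in $M$. The second property gives $F\cap M=E'$, so $G_F=U$. The first shows that $MF/F$ is unramified at all finite places.
\end{proof}

\begin{proposition}\label{prop:nu}
Let $E/k$ be finite, $U=G_E$ and $m\geq1$. The integer $\nu(U)$ exists and divides $d(U)$, and the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $e(U)\mid m$ and \eqref{eq:nu} holds;
\item $F^{*m}\subset\cN(F)$ for every finite extension $F/E$;
\item $\nu(U)\mid m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:exponent} shows that (i) implies (ii). For the converse, apply the same theorem to the fields given by Lemma~\ref{lem:basechange}. For such a field $F$ we have $\Sha_F=\Sha^2_{\mathrm{cyc}}(G_F,J)$, so \eqref{eq:criterion} gives \eqref{eq:nu}. The integers satisfying (ii) form an ideal of $\Z$. It contains $d(U)$ by \eqref{eq:basic}, because $d(G_F)\mid d(U)$. Its positive generator is therefore $\nu(U)$.
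\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Alg}]
Suppose that $\nu(G_P)\mid m_P$, and let $E=k(\theta)$ with $P(\theta)=0$. Let $F/k$ be finite and let $x\in F$ with $P(x)\ne0$. Then $P(x)^{m_P}$ is the norm from $E\otimes_kF$ to $F$ of $(x-\theta)^{m_P}$. Each factor of $E\otimes_kF$ is a finite extension of $E$, so Proposition~\ref{prop:nu} and \eqref{eq:basic} give $P(x)^{m_P}\in\cN(F)$. This proves that the stated conditions imply \Alg.

Conversely, assume \Alg. We evaluate $f$ on a zero-cycle chosen by interpolation, a device going back to Salberger \cite{Sa}. Fix a factor $P$ with root $\theta$, a finite extension $F/k(\theta)$ and an element $y\in F^*$. By the Chinese remainder theorem there is a monic $g\in F[t]$, of degree $r$ divisible by $2n$, such that $g(\theta)=y$ and $g(\rho)=1$ for every other root $\rho$ of $f$. Since $r$ is even, the symmetry of the resultant gives
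\[
\prod_{g(x)=0}f(x)=c^{\,r}y^{m_P},
\]
where roots are counted with multiplicity. The left-hand side is a product of terms $N_{F(x)/F}f(x)$, and these lie in $\cN(F)$ by \Alg{} and \eqref{eq:basic}. So does the $n$th power $c^{\,r}$. Hence $y^{m_P}\in\cN(F)$, and Proposition~\ref{prop:nu} yields $\nu(G_P)\mid m_P$.

By the first paragraph, $f/c$ satisfies \Alg. Evaluating $f$ and $f/c$ at a point of $k$ which is not a root gives $c\in\cN(k)$. The last assertion of the theorem follows by comparison with Lemma~\ref{lem:poly}, since every subgroup of $G$ is of the form $G_P$.
\end{proof}

\begin{corollary}\label{cor:Sylow}
Let $U\le G$ and let $U_p$ be a Sylow $p$-subgroup of $U$. The $p$-parts of $d(U)$, $e(U)$ and $\nu(U)$ are $d(U_p)$, $e(U_p)$ and $\nu(U_p)$. In particular, the criteria of Theorems~\ref{thm:AP} and~\ref{thm:Alg} need only be checked on subgroups of prime power order.
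\end{corollary}

\begin{proof}
The three invariants of $U_p$ are powers of $p$ and divide those of $U$. Put $s=[U:U_p]$. Each $|U\omega|$ divides $s\,|U_p\omega|$, so $d(U)\mid s\,d(U_p)$. This proves the assertion for $d$, and applying it to cyclic groups proves it for $e$. For $\nu$, let $E=L^U$ and $E'=L^{U_p}$, let $F/E$ be finite and let $y\in F^*$. By Proposition~\ref{prop:nu}, $y^{\nu(U_p)}$ lies in $\cN(F')$ for each factor $F'$ of $E'\otimes_EF$. Taking norms gives $y^{s\,\nu(U_p)}\in\cN(F)$, so $\nu(U)\mid s\,\nu(U_p)$.
\end{proof}

\section{Applications to Galois extensions and to extensions of given degree}\label{sec:app}

In this section $L$ is the normal closure of $K/k$, so that $G\le S_n$.

\subsection{Galois extensions}

\begin{lemma}\label{lem:free}
Suppose that $U\le G$ acts freely on $\Omega$. Then $d(U)=|U|$ and $e(U)=\exp U$. Moreover:
\begin{enumerate}[label=(\roman*)]
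\item $\nu(U)=|U|$ if $U$ is cyclic or a dihedral $2$-group;
\item $\nu(U)=p$ if $U\cong C_p\times C_p$ with $p$ an odd prime;
\item $\nu(U)=4$ if $U\cong C_4\times C_2$, $C_2^3$ or $Q_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $d$ and $e$ are clear, and they settle the cyclic case. Let $V$ be a Schur covering group of a subgroup $U'\le U$, with central kernel $Z$. The focal characters of $V$ are the characters of $Z$, and $\chi^{[m]}(g)=\chi(g^m)$ when $\exp U'\mid m$. So all the $\chi^{[m]}$ are homomorphisms if and only if $g\mapsto g^m$ is an endomorphism of $V$.

If $U$ is dihedral of order $2^r$ with $r\geq2$, then the dihedral group of order $2^{r+1}$ is a Schur covering group of $U$. It contains two involutions whose product has order $2^r$, so $g\mapsto g^{2^{r-1}}$ is not an endomorphism. This proves (i).

If $U'$ is abelian, then $V$ has class at most two, $[V,V]$ is a quotient of $\bigwedge^2U'$, and
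\begin{equation}\label{eq:classtwo}
(gh)^m=g^mh^m[h,g]^{m(m-1)/2}.
\end{equation}
In case (ii), $[V,V]$ is killed by $p$, so $m=p$ satisfies \eqref{eq:nu}. For subgroups of $C_4\times C_2$ and $C_2^3$ it is killed by $2$, so $m=4$ satisfies \eqref{eq:nu}. The same is true for $Q_8$, all of whose subgroups have trivial Schur multiplier. Finally, each group in (iii) has a subgroup of order $4$, so $4\mid\nu(U)$ by (i).
\end{proof}

The following fact is well known.

\begin{lemma}\label{lem:pgroups}
A $p$-group which is neither cyclic nor a dihedral $2$-group contains one of the groups in Lemma~\ref{lem:free}(ii) or (iii).
\end{lemma}

\begin{proof}
A $p$-group with a unique subgroup of order $p$ is cyclic or generalised quaternion \cite[III.8.2]{Hu}. This settles the case of odd $p$. Let $U$ be a $2$-group containing none of $C_4\times C_2$, $C_2^3$ and $Q_8$, and let $A$ be a maximal abelian normal subgroup. Then $A$ is its own centraliser, and it is cyclic or isomorphic to $C_2^2$. If $A\cong C_2^2$, then $|U|\le8$ and $U$ is dihedral. If $|A|\le2$, then $U=A$.

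Otherwise $A$ is cyclic and has a subgroup $B$ of order $4$, which is normal in $U$. The centraliser of $B$ has a unique involution and does not contain $Q_8$. It is therefore cyclic, and so equals $A$. Thus $[U:A]\le2$. Any $g\in U\setminus A$ inverts $B$, so $g^2\in A$ has order at most $2$. If it had order $2$, then $\langle g,B\rangle$ would be isomorphic to $Q_8$. Hence every element outside $A$ is an involution, and $U$ is cyclic or dihedral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Galois}]
Here $G$ acts freely on $\Omega$. Part (i) follows from Theorem~\ref{thm:AP} and Corollary~\ref{cor:Sylow}, since a $p$-group $U$ satisfies $\exp U=|U|$ exactly when it is cyclic. Subgroups of dihedral groups are cyclic or dihedral, so part (ii) follows from Theorem~\ref{thm:Alg}, Corollary~\ref{cor:Sylow} and Lemmas~\ref{lem:free} and~\ref{lem:pgroups}.
\end{proof}

\subsection{Extensions of given degree}

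\begin{lemma}\label{lem:nuone}
Let $U\le G$ be a $p$-group with no fixed point on $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item If any two elements of $U$ have a common fixed point, then $\nu(U)=1$.
\item If $\nu(U)=1$, then $n\geq p^3+p^2+p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $e(U)=1$. In a cover of a subgroup of $U$, any two elements lie in a common stabiliser. So every focal character $\chi=\chi^{[1]}$ is a homomorphism.

(ii) Let $U'\le U$ be minimal among the subgroups with no fixed point. Let $\Phi$ be its Frattini subgroup, so that $U'/\Phi\cong C_p^r$. Since $e(U)=1$, the group $U'$ is not cyclic, and $r\geq2$.

Suppose that $r=2$. Then $U'$ is the union of its maximal subgroups $M_0,\dots,M_p$, any two of which meet in $\Phi$. Define $\chi$ to be a non-zero character of $M_0/\Phi$ on $M_0$, and to be zero elsewhere. Every stabiliser lies in some $M_i$, so $\chi$ is a focal character. It is non-zero and vanishes on the generating set $M_1\cup M_2$, so $\chi=\chi^{[1]}$ is not a homomorphism. The same is true of its pull-back to a Schur covering group, contradicting $\nu(U)=1$.

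Hence $r\geq3$, and $U'$ has at least $p^2+p+1$ maximal subgroups. Each of them is normal and has a fixed point, so it is the kernel of the action of $U'$ on an orbit of size $p$. These orbits are distinct.
\end{proof}

\begin{lemma}\label{lem:twelve}
Let $U\le G$ be isomorphic to $C_2^3$ and let $B\le U$ have order $4$. Suppose that the stabilisers in $U$ of the points of $\Omega$ are precisely the three subgroups of $B$ of order $2$. Then $d(U)=4$ and $\nu(U)=2$.
\end{lemma}

\begin{proof}
Clearly $d(U)=4$ and $e(U)=2$. A proper subgroup $U'$ either has order at most $2$ or meets $B$ non-trivially, so $\nu(U')\mid d(U')\mid2$. It remains to consider a focal character $\chi$ of a Schur covering group $V$ of $U$ itself.

Squares and commutators in $V$ lie in the central kernel, on which $\chi$ is a homomorphism. By \eqref{eq:classtwo},
\[
\chi^{[2]}(gh)-\chi^{[2]}(g)-\chi^{[2]}(h)=\chi([h,g]).
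\]
The right-hand side is an alternating bilinear form on $U$. If $h$ lies over $B$, then $h$ has a fixed point and is conjugate to $h[h,g]$, so $\chi([h,g])=0$. The radical of the form therefore contains $B$. Since $U/B$ is cyclic, the form is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
We use the criteria of Theorems~\ref{thm:AP} and~\ref{thm:Alg}. For the positive assertions, Corollary~\ref{cor:Sylow} allows us to consider only $p$-groups $U\le G$ with $d(U)>1$. Note that $d(U)\mid n$.
\begin{itemize}[leftmargin=*]
\item If $n$ is prime, then $U$ is generated by an $n$-cycle, so $e(U)=d(U)$.
\item If $n$ is squarefree and $n<p^3+p^2+p$, then $d(U)=p$, and $\nu(U)=p$ by Lemma~\ref{lem:nuone}(ii).
\item Let $n=4$. If $d(U)=2$, then $U$ contains a double transposition and $e(U)=2$. If $d(U)=4$, then either $U$ contains a $4$-cycle or $U\cong C_2^2$ acts freely. In both cases $\nu(U)=4$ by Lemma~\ref{lem:free}.
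\end{itemize}

The field $k$ has extensions of degree $n$ with group $S_n$. For the negative assertions it is therefore enough to assume $G\supseteq A_n$ and to find a suitable $U\le A_n$.

For (i), let $n$ be composite with least prime factor $p$. If $p^2\mid n$, let $U=C_p^2$ act freely, so that $e(U)=p$ and $d(U)=p^2$. Otherwise $n/p\geq p+1$. Let $U=C_p^2$ act on the union of its $p+1$ quotients of order $p$, together with $n/p-(p+1)$ further copies of one of them. Then $e(U)=1$ and $d(U)=p$.

For (ii), every excluded $n$ appears in the following table.
\[
\begin{array}{|c|c|c|c|c|}
\hline
n & U & \text{action} & \nu(U) & d(U)\\ \hline
p^2\mid n,\ p\text{ odd} & C_p^2 & \text{free} & p & p^2\\
n=8 & C_2^3 & \text{free} & 4 & 8\\
4\mid n,\ n\geq12 & C_2^3 & \text{as in Lemma~\ref{lem:twelve}} & 2 & 4\\
n\text{ squarefree},\ p\mid n,\ n\geq p^3+p^2+p & C_p^3 & \text{see below} & 1 & p\\ \hline
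\end{array}
\]
In the last row $U$ acts on the union of its $p^2+p+1$ quotients of order $p$, together with further copies of one of them. Any two elements lie in a subgroup of index $p$, so Lemma~\ref{lem:nuone}(i) applies. The other values come from Lemmas~\ref{lem:free} and~\ref{lem:twelve}.

It remains to check that all these groups lie in $A_n$. This is clear for odd $p$. A non-cyclic elementary abelian $2$-group acts on itself by even permutations, which deals with the actions whose orbits have size $4$ or $8$. In the two actions with orbits of size $2$, the integer $n/2$ is odd, so the number of further copies is even. Each non-trivial element moves exactly $2$ of the first $3$ orbits, or exactly $4$ of the first $7$, and hence is even.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Successes}

\begin{example}
Theorem~\ref{thm:Galois}(i) applies to every Galois extension of squarefree degree. Part (ii) applies to the groups $A_4$, $S_4$, $A_5$, $S_5$ and $\operatorname{PSL}_2(\F_p)$ with $p\geq5$ prime. For Galois extensions with these groups, \Alg{} characterises norms although \AP{} does not.
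\end{example}

\begin{example}
Let $K/\Q$ be biquadratic. By Theorem~\ref{thm:Galois}(ii), $t^2$ does not satisfy \Alg. For $K=\Q(\zeta_8)$ it nevertheless satisfies \Rat, so points over extensions of $\Q$ are needed to detect that it is not a norm. For $K=\Q(\sqrt{13},\sqrt{17})$ a rational point suffices, since $25$ is not a norm \cite[Exercise 5]{CF}. This second field belongs to the family left undecided in Remark~\ref{rem:open}.
\end{example}

\subsection{Failures}

\begin{example}
Let $K=\Q(\sqrt2,\sqrt3,\sqrt5)$. By Theorem~\ref{thm:Alg} and Lemma~\ref{lem:free}, the equation
\[
N_{K/\Q}(z)=x^4
\]
has a solution over $\Q(x)$ for every algebraic number $x$. By Lemma~\ref{lem:poly}, it has none when $x$ is transcendental. The same holds for $N_{K/\Q}(z)=x^3$ when $K$ is the compositum of the cubic subfields of $\Q(\zeta_7)$ and $\Q(\zeta_9)$.
\end{example}

\begin{example}
For non-Galois extensions, multiple roots are not the only source of failure. Let $G=\F_8\rtimes\F_8^*$, which is solvable and hence a Galois group over every number field. Let $H$ be a subgroup of order $4$ in $U=\F_8$, so that $n=14$. The group $U$ has seven orbits of size $2$ on $\Omega$, and their stabilisers are its seven subgroups of index $2$. Thus $d(U)=2$, while $\nu(U)=1$ by Lemma~\ref{lem:nuone}(i). The minimal polynomial of a generator of $L^U/k$ is therefore an irreducible polynomial of degree $7$ which satisfies \Alg{} and is not a norm.

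The degree $14$ is the least possible. Indeed, if a squarefree polynomial satisfies \Alg{} and is not a norm, then it has a factor $P$ with $\nu(G_P)=1<d(G_P)$. Corollary~\ref{cor:Sylow} and Lemma~\ref{lem:nuone}(ii) then give $n\geq14$.
\end{example}

\begin{thebibliography}{99}

\bibitem{CF} J.~W.~S. Cassels and A.~Fr\"ohlich (eds.), \emph{Algebraic number theory}, Academic Press, 1967.

\bibitem{DLS} H.~Davenport, D.~J. Lewis and A.~Schinzel, \emph{Polynomials of certain special types}, Acta Arith. \textbf{9} (1964), 107--116.

\bibitem{Dr} Yu.~A. Drakokhrust, \emph{On the complete obstruction to the Hasse principle}, Amer. Math. Soc. Transl. (2) \textbf{143} (1989), 29--34.

\bibitem{DP} Yu.~A. Drakokhrust and V.~P. Platonov, \emph{The Hasse norm principle for algebraic number fields}, Math. USSR-Izv. \textbf{29} (1987), 299--322.

\bibitem{EM} S.~Endo and T.~Miyata, \emph{Integral representations with trivial first cohomology groups}, Nagoya Math. J. \textbf{85} (1982), 231--240.

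\bibitem{GHMS} T.~Graber, J.~Harris, B.~Mazur and J.~Starr, \emph{Arithmetic questions related to rationally connected varieties}, in: The legacy of Niels Henrik Abel, Springer, 2004, 531--542.

\bibitem{Gv} D.~Gvirtz, \emph{Arithmetic surjectivity for zero-cycles}, Math. Res. Lett. \textbf{27} (2020).

\bibitem{Hu} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Loc} M.~Lochter, \emph{Weakly Kronecker equivalent number fields and global norms}, Acta Arith. \textbf{67} (1994), no.~2.

\bibitem{LSS} D.~Loughran, A.~N. Skorobogatov and A.~Smeets, \emph{Pseudo-split fibres and arithmetic surjectivity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020).

\bibitem{MN} A.~Macedo and R.~Newton, \emph{Explicit methods for the Hasse norm principle and applications to $A_n$ and $S_n$ extensions}, Math. Proc. Cambridge Philos. Soc. \textbf{172} (2022).

\bibitem{Mi} J.~S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

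\bibitem{Op} H.~Opolka, \emph{The norm exponent in Galois extensions of number fields}, Proc. Amer. Math. Soc. \textbf{99} (1987).

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Sa} P.~Salberger, \emph{Zero-cycles on rational surfaces over number fields}, Invent. Math. \textbf{91} (1988), 505--524.

\bibitem{Sch} A.~Schinzel, \emph{On a theorem of Bauer and some of its applications}, Acta Arith. \textbf{11} (1966), 333--344.

\bibitem{Se} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{St} L.~Stern, \emph{Criterion for the equality of norm groups of idele groups of algebraic number fields}, J. Number Theory \textbf{62} (1997).

\end{thebibliography}

\end{document}
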